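\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathscr S}
\newcommand{\HH}{\mathrm H}
\newcommand{\Achow}{\operatorname{A}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Q}[3]{\mathcal Q_{0,#1}(#2,#3)}
\newcommand{\virt}[1]{[#1]^{\operatorname{virt}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
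  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}

\title{A direct proof of the recursion formula for relative quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Battistella--Nabijou recursion formula for genus zero quasimaps to a smooth projective toric variety, relative to a smooth very ample hypersurface. The proof does not use Gathmann's formula, stable maps or logarithmic geometry. The correction terms are located by one dimension count, and their multiplicities are found by taking the closure of a family of lines in a vector bundle. We also give a brief derivation of the two mirror formulae which follow from the recursion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The role of the recursion formula}
Battistella and Nabijou \cite{BN} introduced moduli spaces of genus zero quasimaps with prescribed tangency to a hypersurface. Their main theorem describes how the virtual class changes when one tangency order is raised by one. Their quantum Lefschetz theorems and their calculation of the relative $I$-function are all deduced from it.

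The proof in \cite{BN} starts from the corresponding theorem of Gathmann for stable maps \cite[Theorem 2.6]{Ga}, and pushes it forward along the morphism which contracts rational tails. The geometric difficulty is thus contained in Gathmann's theorem, which in turn builds on Vakil's local analysis of spaces of stable maps \cite{Va}. A second approach to such formulae is due to Battistella--Nabijou--Ranganathan \cite{BNR}. It makes the multiplicities combinatorial, once the moduli theory of logarithmic maps is in place.

Our aim is to show that neither body of theory is needed. A quasimap to $\PP^N$ is a curve with a line bundle and $N+1$ sections, and tangency to a hyperplane constrains only one of the sections. On a smooth curve this section is determined up to a scalar by its zeros. We write it down and let the curve degenerate.

\subsection{Results}
Throughout, $X$ is a smooth projective toric variety over $\mathbb C$ and $Y\subseteq X$ is a smooth very ample hypersurface, which need not be toric. Chow groups have rational coefficients.

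\subsubsection{Recursion}
We prove \cite[Theorem D]{BN} in full generality.

\begin{customthm}{A}[\textbf{Theorem \ref{thm:general}}]\label{thmA}
For all tangency orders $\alpha=(\alpha_1,\ldots,\alpha_n)$ with $\sum_j\alpha_j\leq Y\cdot\beta$, and every marking $x_k$, the following holds in $\Achow_*(\Q{\alpha}{X|Y}{\beta})$:
\[
(\alpha_k\psi_k+\ev_k^*[Y])\cap\virt{\Q{\alpha}{X|Y}{\beta}}
=\virt{\Q{\alpha+e_k}{X|Y}{\beta}}+\virt{\cD_{\alpha,k}(X|Y,\beta)}.
\]
\end{customthm}

\noindent The last term is a sum over \emph{combs}. A comb has a handle inside $Y$, and teeth which meet $Y$ to orders $m_1,\ldots,m_r$ at the nodes; it is counted with multiplicity $m_1\cdots m_r$.

Here is where this number comes from. Let $t_1,\ldots,t_r$ be the smoothing parameters of the nodes. On nearby smooth curves the equation of $Y$ is a multiple $\lambda s$ of one explicit meromorphic section $s$, which has a pole of order $m_i$ along the $i$th tooth. The section $\lambda s$ stays bounded there precisely when $c_i=\lambda/t_i^{m_i}$ does. For $(\PP^N,H)$ the relative space therefore has local equations
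\[
\lambda=c_1t_1^{m_1}=\cdots=c_rt_r^{m_r},
\]
and where the $c_i$ are invertible the divisor $\lambda=0$ has multiplicity $m_1\cdots m_r$. Equations of this shape are well known. What we contribute is a direct way of obtaining them; see \S\ref{sec:comparison}.

\subsubsection{Application: mirror formulae}
For completeness we also derive the two closed formulae of \cite{BN}. The generating functions are defined in \S\ref{sec:setup}.

\begin{customthm}{B}[\textbf{Theorem \ref{thm:mirror}}]\label{thmB}
Suppose that $\dim X\geq2$ and $-(K_X+Y)$ is nef. Then for $\beta\neq0$
\[
(\ev_1)_*\left(\frac{\virt{\Q{(Y\cdot\beta,0)}{X|Y}{\beta}}}{z-\psi_1}\right)=\prod_{j=0}^{Y\cdot\beta-1}(Y+jz)\cdot\sS^X_\beta,
\]
and for an explicit series $P(q)$ of quasimap invariants of $X$ we have:
\[
P(q)\sum_\beta q^\beta\tilde\sS^Y_\beta=\sum_\beta q^\beta\prod_{j=0}^{Y\cdot\beta}(Y+jz)\cdot\sS^X_\beta.
\]
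\end{customthm}

\subsection{Plan of the paper}
In \S\ref{sec:quasimaps} we recall the definitions. In \S\ref{sec:PN} we prove the recursion for a hyperplane in projective space, and in \S\ref{sec:general} we pull it back to $(X,Y)$. Theorem \ref{thmB} is proved in \S\ref{sec:mirror}. Beyond standard facts about nodal curves, the only inputs are the foundations of \emph{absolute} quasimap theory, stated in \S\ref{sec:absolute}, and the formal properties of refined intersection products, stated in Appendix \ref{appendix}.

\subsection{Table of notation}
The following symbols recur.\medskip

\begin{center}
\begin{tabular}{rl}
$\cQ$, $\cQ_\alpha$ & the spaces $\Q{n}{\PP^N}{d}$ and $\Q{\alpha}{\PP^N|H}{d}$\\
$\cQ_\alpha^\circ$ & the nice locus; see \S\ref{sec:definition}\\
$f$ & the number $d-\sum_j\alpha_j$ of unassigned zeros\\
$\sigma$ & the leading coefficient of $u_0$ at $x_k$; see \S\ref{sec:basic}\\
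$\cD(X|Y,A,B,M)$ & a comb locus; see \S\ref{sec:definition}\\
$a\cdot_S b$ & the refined product over a smooth stack $S$; see Appendix \ref{appendix}
\end{tabular}
\end{center}

\section{Relative stable quasimaps}\label{sec:quasimaps}

\subsection{Stable quasimaps}\label{sec:absolute}
A line bundle on a connected nodal curve of genus zero is determined by its degrees on the components. If these are non-negative, then it is globally generated, has no $\HH^1$, and satisfies $h^0=\deg+1$.

Fix $n\geq2$ and $N\geq 1$. Let $\mathfrak P$ be the stack of $n$-pointed genus zero prestable curves $(C,x_1,\ldots,x_n)$ with a line bundle $L$ of degree $d$ which is non-negative on each component. It is smooth of dimension $n-4$, and smooth over the stack of curves. The locus of curves with $\delta$ nodes has codimension $\delta$.

A \emph{stable quasimap} to $\PP^N$ is a point of $\mathfrak P$ together with sections $u_0,\ldots,u_N\in\HH^0(C,L)$ which have no common zero at a node or marking. Each component must contain at least two special points, and at least three if $L$ has degree zero on it. These conditions are open, so
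\[
\cQ:=\Q{n}{\PP^N}{d}
\]
is \emph{an open substack of the vector bundle over $\mathfrak P$ with fibre $\HH^0(C,L)^{\oplus(N+1)}$}. It is a smooth and proper Deligne--Mumford stack. For the hyperplane $H=\{z_0=0\}$, the space $\Q{n}{H}{d}$ is the smooth closed substack where $u_0\equiv0$.

More generally there is a proper Deligne--Mumford stack $\Q{n}{X}{\beta}$, with evaluation maps and a virtual class of dimension $\dim X-3+n-K_X\cdot\beta$ \cite{CFK10}. Embed $X$ in $\PP^N$ by $|\OO_X(Y)|$, in such a way that $Y=X\cap H$. With $d=Y\cdot\beta$, this induces a morphism $\Q{n}{X}{\beta}\to\cQ$ which leaves the source curve unchanged \cite[\S3.1]{CFK14}.

We use one property of the virtual class, the \emph{splitting axiom} (\cite[\S2.3.3]{CFK17}, following \cite{Be}). Partition the markings into sets $A_0,\ldots,A_r$, write $d=d_0+\cdots+d_r$, and put
\begin{equation}\label{eq:pieces}
P_0=\Q{A_0\cup\{q_1,\ldots,q_r\}}{\PP^N}{d_0},\qquad
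P_1=\prod_{i=1}^r\Q{A_i\cup\{q_i\}}{\PP^N}{d_i},\qquad
G=P_0\times_{(\PP^N)^r}P_1.
\end{equation}
Gluing at the $q_i$ gives a finite morphism $G\to\cQ$. For a splitting $\beta=\beta_0+\cdots+\beta_r$ with $Y\cdot\beta_i=d_i$, let $v_0$ and $v_1$ be the virtual classes of the analogues of $P_0$ and $P_1$ for $X$. The axiom says that $\Q{n}{X}{\beta}\times_\cQ G$ is the disjoint union, over these splittings, of the analogues of $G$, and that
\begin{equation}\label{eq:splitting}
\virt{\Q{n}{X}{\beta}}\cdot_\cQ[G]=\sum_{\beta_0,\ldots,\beta_r}v_0\cdot_{X^r}v_1.
\end{equation}
(The left-hand side is usually written using the Gysin map of the gluing morphism for prestable curves. The two agree because $\cQ$ is smooth over the stack of curves.)

\subsection{Definition of relative stable quasimaps}\label{sec:definition}
The following definitions are those of \cite[\S\S2.3--3.2]{BN}. Fix $\alpha\in\mathbb N^n$ and set $f=d-\sum_j\alpha_j$.

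\begin{dfn}
The \emph{nice locus} $\cQ_\alpha^\circ\subseteq\cQ$ consists of the quasimaps for which $C$ is smooth and $u_0$ is a non-zero section of $L(-\sum_j\alpha_jx_j)$. Its closure, with the reduced structure, is $\cQ_\alpha=\Q{\alpha}{\PP^N|H}{d}$. For a general pair we set
\[
\Q{\alpha}{X|Y}{\beta}=\Q{n}{X}{\beta}\times_\cQ\cQ_\alpha,\qquad
\virt{\Q{\alpha}{X|Y}{\beta}}=\virt{\Q{n}{X}{\beta}}\cdot_\cQ[\cQ_\alpha].
\]
These spaces are empty if $f<0$.
\end{dfn}

In \cite{BN} nice quasimaps are also required to have no basepoints. This holds for general $u_1$, so the closure is the same.

\begin{dfn}
Fix a marking $x_k$. A \emph{comb type} $(A,B,M)$ with $r\geq0$ teeth consists of an ordered partition $A=(A_0,\ldots,A_r)$ of the markings with $k\in A_0$, a splitting $B=(\beta_0,\ldots,\beta_r)$ of $\beta$, and positive integers $M=(m_1,\ldots,m_r)$, such that
\begin{equation}\label{eq:balance}
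Y\cdot\beta_0+\sum_{i=1}^rm_i=\sum_{j\in A_0}\alpha_j.
\end{equation}
Write $\alpha^{(i)}$ for the restriction of $\alpha$ to $A_i$. The \emph{comb locus} of this type is
\[
\cD(X|Y,A,B,M)=\Q{A_0\cup\{q_1,\ldots,q_r\}}{Y}{\beta_0}\times_{Y^r}\prod_{i=1}^r\Q{\alpha^{(i)}\cup(m_i)}{X|Y}{\beta_i}.
\]
It is empty if some factor is unstable. The space of quasimaps to $Y$ and its virtual class are obtained from the space of quasimaps to $H$, in the same way that the relative space and its class are obtained from $\cQ_\alpha$. The virtual class of the comb locus is the refined product over $Y^r$ of the virtual classes of its factors. Finally, with push-forward along the gluing maps understood:
\[
\virt{\cD_{\alpha,k}(X|Y,\beta)}=\sum_{(A,B,M)}\frac{m_1\cdots m_r}{r!}\,\virt{\cD(X|Y,A,B,M)}.
\]
\end{dfn}

\begin{remark}
In \cite[\S3.2]{BN} the product is printed with the diagonal of $X^r$. It should be read with the diagonal of $Y^r$, as above: this gives a class of the right dimension, and is how the formula is applied in \cite[\S4]{BN}.
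\end{remark}

\subsection{Basic properties of the moduli space}\label{sec:basic}
Let $f\geq0$. Over the locus of smooth curves in $\mathfrak P$, the nice locus is open in the vector bundle with fibre $\HH^0(L(-\sum\alpha_jx_j))\oplus\HH^0(L)^{\oplus N}$. So it is smooth, and $\cQ_\alpha$ has pure dimension
\begin{equation}\label{eq:dimension}
\dim\cQ_\alpha=(n-4)+N(d+1)+(f+1).
\end{equation}

The restriction of $u_0$ to the divisor $\sum\alpha_jx_j$ is a section of a vector bundle on $\cQ$. It vanishes on $\cQ_\alpha^\circ$, and hence on $\cQ_\alpha$. Over $\cQ_\alpha$ we may therefore regard $u_0$ as a section of $L(-\sum\alpha_jx_j)$ and evaluate it at $x_k$. This gives
\[
\sigma\in\HH^0\Big(\cQ_\alpha,\ x_k^*L\big(-\textstyle\sum\alpha_jx_j\big)\Big),
\]
a section of a line bundle with first Chern class $\alpha_k\psi_k+\ev_k^*H$.

\begin{lem}\label{lem:interior}
The zero scheme of $\sigma$ on $\cQ^\circ_\alpha$ is the reduced divisor $\cQ^\circ_{\alpha+e_k}$, which is empty if $f=0$.
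\end{lem}
\begin{proof}
Evaluation at $x_k$ is a non-zero linear form on each fibre of the vector bundle above.
\end{proof}

\section{Recursion formula}

\subsection{Recursion formula for $(\PP^N,H)$}\label{sec:PN}
We compute the divisor of $\sigma$, finding first its components and then their multiplicities.

Call a point of $\cQ$ a \emph{nice comb} if its curve consists of a smooth handle $C_0\ni x_k$ and smooth teeth $C_1,\ldots,C_r$, attached to the handle at nodes $q_1,\ldots,q_r$, and if:
\begin{enumerate}
\item[(i)] $u_0$ vanishes identically on $C_0$;
\item[(ii)] on the tooth $C_i$, the section $u_0$ has finite order $m_i$ at $q_i$, and order at least $\alpha_j$ at each $x_j\in C_i$;
\item[(iii)] $\deg L|_{C_0}+\sum_im_i=\sum_{x_j\in C_0}\alpha_j$.
\end{enumerate}
Condition (iii) is \eqref{eq:balance}. It says that $u_0$ has exactly $f$ zeros on the teeth besides those prescribed in (ii).

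\begin{lem}[Components]\label{lem:components}
The general point of any irreducible component of $\{\sigma=0\}$ lies in $\cQ^\circ_{\alpha+e_k}$ or is a nice comb.
\end{lem}

\begin{proof}
Take a point of $\cQ_\alpha$. Let $C^{\mathrm{int}}$ be the union of the components of $C$ on which $u_0\equiv0$, and $C^{\mathrm{ext}}$ the union of the others. Suppose that they have $a$ and $b$ connected components respectively, and that they meet in the nodes $q_1,\ldots,q_r$, out of $\delta$ nodes in all. The dual graph is a tree, so $r=a+b-1$. Let $m_i$ be the order of $u_0|_{C^{\mathrm{ext}}}$ at $q_i$. Then $u_0$ is determined by a section of
\[
L'=L|_{C^{\mathrm{ext}}}\Big(-\sum_im_iq_i-\sum_{x_j\in C^{\mathrm{ext}}}\alpha_jx_j\Big)
\]
which is non-zero on every component. Hence $L'$ is globally generated, and $h^0(L')=f'+b$ where $f'=\deg L'$.

We have $f'\leq f$. Indeed, $u_0$ has $f'+\sum_{x_j\in C^{\mathrm{ext}}}\alpha_j$ zeros on $C\setminus C^{\mathrm{int}}$, counted with multiplicity. They are isolated, so they persist when we deform into the nice locus, and they stay away from the markings which lay on $C^{\mathrm{int}}$. Those markings account for $\sum_{x_j\in C^{\mathrm{int}}}\alpha_j$ further zeros, and there are $d$ zeros in total.

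Now fix the dual graph, the degrees, the subcurve $C^{\mathrm{int}}$ and the $m_i$; there are finitely many choices. Choosing in turn the point of $\mathfrak P$, the sections $u_1,\ldots,u_N$ and the section $u_0$, we see that the locus with these data has dimension at most
\[
(n-4-\delta)+N(d+1)+(f'+b).
\]
By \eqref{eq:dimension} its codimension in $\cQ_\alpha$ is at least
\begin{equation}\label{eq:codim}
a+(\delta-r)+(f-f'),
\end{equation}
a sum of three non-negative integers.

Apply this to a general point of a component of $\{\sigma=0\}$, which has codimension one. If $x_k\in C^{\mathrm{ext}}$, then $\sigma=0$ is one more non-trivial linear condition on $\HH^0(L')$, so \eqref{eq:codim} is zero. Then $a=0$ and $\delta=r=0$, and the point lies in $\cQ^\circ_{\alpha+e_k}$. If $x_k\in C^{\mathrm{int}}$, then $a\geq1$, which forces $a=1$, $\delta=r$ and $f'=f$. These equalities say that the point is a nice comb.
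\end{proof}

\begin{lem}[Multiplicities]\label{lem:multiplicities}
The closure of each irreducible component of the locus of nice combs with given orders $m_1,\ldots,m_r$ is a divisor in $\cQ_\alpha$, and $\sigma$ vanishes along it to order $m_1\cdots m_r$.
\end{lem}

\begin{proof}
Let $\xi=(C,x,L,u)$ be a general point of such a component. The $f$ unassigned zeros $y_1,\ldots,y_f$ of $u_0$ can be moved freely on their teeth, so they are distinct and are not special points.

\emph{A chart for $\cQ$.} Let $\pi\colon\cC\to S$ be a versal deformation of the pointed curve $(C,x,y)$; that is, $S$ is a smooth chart for the stack of prestable curves. We replace $S$ by an \'etale neighbourhood of the central point whenever necessary. Both $S$ and $\cC$ are smooth, and the smoothing parameters $t_1,\ldots,t_r$ of the nodes are part of a coordinate system on $S$. Over $t_i=0$ the node $q_i$ cuts the curve in two, so
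\[
\operatorname{div}(\pi^*t_i)=\cC_i+\cC_i',
\]
where $\cC_i$ is the side containing the tooth $C_i$. The divisors $\cC_1,\ldots,\cC_r$ are disjoint. Let
\[
\cL=\OO_\cC\Big(\sum_j\alpha_jx_j+\sum_ly_l-\sum_im_i\cC_i\Big)
\]
and let $s$ be its canonical meromorphic section. The section $s_i=t_i^{m_i}s$ has no pole along $\cC_i$, and its restriction to $C_i$ has the same divisor as $u_0|_{C_i}$. Thus $\cL$ and $L$ have the same degree on each tooth. By (iii) they have the same degree on the handle. We may therefore identify $L$ with $\cL|_C$, and then $u_0|_{C_i}$ is a non-zero multiple of $s_i|_{C_i}$.

Since $\cL(-\sum y_l)$ and $\cL$ have non-negative degree on each component, we have vector bundles
\[
E=\pi_*\cL\big(-\textstyle\sum y_l\big),\qquad F=(\pi_*\cL)^{\oplus N}
\]
on $S$. Let $W\subseteq E\times_SF$ be the open set of those $(u_0;u_1,\ldots,u_N)$ which define a stable quasimap and for which the zeros $y_l$ of $u_0$ are simple. The map $W\to\cQ$ has $\xi$ in its image, and it is smooth by the infinitesimal lifting criterion. Indeed, when the quasimap deforms, the simple zeros $y_l$ deform with it; the deformed pointed curve comes from $S$ by versality; and the identification of the line bundle with $\cL$ extends because $\HH^1(\OO_C)=0$. Reduced closures and orders of vanishing are compatible with smooth pull-back, so we may work on $W$.

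\emph{The closure of the nice locus.} A point of $W$ is nice precisely when all the $t_i$ are non-zero and $u_0$ has divisor $\sum\alpha_jx_j+\sum y_l$, that is, $u_0=\lambda s$ with $\lambda\neq0$. We claim that the closure of this locus in $E$ is isomorphic to
\[
T=\{\lambda=c_it_i^{m_i}\text{ for }i=1,\ldots,r\}\subseteq S\times\Aaff^{r+1},
\]
where $\lambda,c_1,\ldots,c_r$ are the coordinates on $\Aaff^{r+1}$.

Over $T$, the section $\lambda s$ away from $\bigcup_i\cC_i$ and the sections $c_is_i$ near $\cC_i$ glue to a regular section of $\cL(-\sum y_l)$. This defines a morphism $T\to E$ over $S$. It is a closed embedding, because the coordinates extend to linear functions on $E$: if $p_i$ is a section of $\pi$ through a general point of $C_i$, then
\[
\lambda=(u_0/s)(p_0),\qquad c_i=(u_0/s_i)(p_i).
\]
The open set $\{\lambda\neq0\}\subseteq T$ is the locus whose closure we want, and it is smooth of dimension $\dim S+1$. Its complement $\{\lambda=c_1t_1=\cdots=c_rt_r=0\}$ has dimension $\dim S$. As $T$ is cut out by $r$ equations, each of its components has dimension at least $\dim S+1$. So $\{\lambda\neq0\}$ is dense, and $T$ is a generically reduced complete intersection, hence reduced. This proves the claim.

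\emph{The order of $\sigma$.} By the claim, the preimage of $\cQ_\alpha$ in $W$ is $W\cap(T\times_SF)$. It contains our lift of $\xi$, at which $\lambda=t_i=0$ and $c_i\neq0$ for all $i$. The section $s$ generates $\cL(-\sum\alpha_jx_j)$ along $x_k$, and in this trivialisation $\sigma=\lambda$. Near $\xi$ the zero scheme of $\sigma$ is therefore
\[
\{t_1^{m_1}=\cdots=t_r^{m_r}=0\}\subseteq F\times\Gm^r.
\]
Its points are nice combs with orders $m_1,\ldots,m_r$, and its multiplicity is $m_1\cdots m_r$.
\end{proof}

\begin{prop}\label{prop:PN}
In $\Achow_*(\cQ_\alpha)$ we have:
\[
(\alpha_k\psi_k+\ev_k^*H)\cap[\cQ_\alpha]=[\cQ_{\alpha+e_k}]+\virt{\cD_{\alpha,k}(\PP^N|H,d)}.
\]
\end{prop}

\begin{proof}
The left-hand side is represented by the divisor of $\sigma$. By Lemmas \ref{lem:interior}, \ref{lem:components} and \ref{lem:multiplicities}, this is $[\cQ_{\alpha+e_k}]$ plus the divisors of nice combs, each with multiplicity $m_1\cdots m_r$. It remains to match the latter with the comb loci.

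Write a comb locus for $(\PP^N,H)$ as
\[
\cD=P_0'\times_{H^r}R,
\]
where $P_0'$ is the space of handles and $R$ is the product of the spaces of teeth. The group $\GL_N$ acts on each space of teeth through $(u_1,\ldots,u_N)$, and it acts transitively on $H$. So $R\to H^r$ is a locally trivial fibration, and any dense invariant open subset of $R$ is dense in every fibre. It follows that $\cD$ is reduced, that the points which glue to nice combs with orders $M$ are dense in $\cD$, and by \ref{I3} that
\begin{equation}\label{eq:combclass}
\virt{\cD}=[P_0']\cdot_{H^r}[R]=[\cD].
\end{equation}
In particular the gluing map $\cD\to\cQ$ factors through $\cQ_\alpha$. To lift a nice comb to the disjoint union of the comb loci is the same as to order its teeth. The gluing map from this union thus has degree $r!$ over each divisor of combs with $r$ teeth, which cancels the factor $1/r!$ in the definition.
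\end{proof}

\subsection{Recursion formula in the general case}\label{sec:general}

\begin{thm}\label{thm:general}
Let $\sum_j\alpha_j\leq Y\cdot\beta$ and $1\leq k\leq n$. Then in $\Achow_*(\Q{\alpha}{X|Y}{\beta})$ we have:
\[
(\alpha_k\psi_k+\ev_k^*[Y])\cap\virt{\Q{\alpha}{X|Y}{\beta}}
=\virt{\Q{\alpha+e_k}{X|Y}{\beta}}+\virt{\cD_{\alpha,k}(X|Y,\beta)}.
\]
\end{thm}

As in \cite{Ga,BN}, we multiply the formula for $(\PP^N,H)$ by $v=\virt{\Q{n}{X}{\beta}}$. For the comb loci this amounts to rebracketing a product, using the rules \ref{I1}--\ref{I4} of Appendix \ref{appendix}.

\begin{lem}\label{lem:pullback}
Let $\cD=\cD(\PP^N|H,A,(d_0,\ldots,d_r),M)$. Then
\[
v\cdot_\cQ[\cD]=\sum_B\virt{\cD(X|Y,A,B,M)},
\]
where $B$ runs over the splittings of $\beta$ with $Y\cdot\beta_i=d_i$.
\end{lem}

\begin{proof}
We use the notation of \eqref{eq:pieces}, \eqref{eq:splitting} and \eqref{eq:combclass}. The evaluation map $P_1\to(\PP^N)^r$ is smooth, by homogeneity. Hence the preimage $P_1'\subseteq P_1$ of $H^r$ is smooth over $H^r$; it contains $R$. Put
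\[
G'=P_0'\times_{H^r}P_1'=P_0'\times_{P_0}G.
\]
Then \ref{I3}, \ref{I4} and \eqref{eq:combclass} give
\[
[G']=[P_0']\cdot_{P_0}[G],\qquad[\cD]=[G']\cdot_{P_1'}[R].
\]
By definition $w_0=[P_0']\cdot_{P_0}v_0$ is the virtual class of the space of handles in $Y$, which lies over $Y^r$. By \eqref{eq:splitting}, \ref{I2} and \ref{I4},
\[
v\cdot_\cQ[G']=\sum_Bw_0\cdot_{X^r}v_1=\sum_Bw_0\cdot_{Y^r}\big([Y^r]\cdot_{X^r}v_1\big).
\]
The class $[H^r]$ on $(\PP^N)^r$ pulls back to $[Y^r]$ on $X^r$ and to $[P_1']$ on $P_1$. Applying \ref{I4} twice,
\[
[Y^r]\cdot_{X^r}v_1=[H^r]\cdot_{(\PP^N)^r}v_1=v_1\cdot_{P_1}[P_1'].
\]
Combining these and using \ref{I2} and \ref{I4} once more, we obtain
\[
v\cdot_\cQ[\cD]=\big(v\cdot_\cQ[G']\big)\cdot_{P_1'}[R]
=\sum_Bw_0\cdot_{Y^r}\Big(\big(v_1\cdot_{P_1}[P_1']\big)\cdot_{P_1'}[R]\Big)
=\sum_Bw_0\cdot_{Y^r}\big(v_1\cdot_{P_1}[R]\big).
\]
Finally, $v_1\cdot_{P_1}[R]$ is by definition the product of the virtual classes of the spaces of teeth for $(X,Y)$.
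\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply $v\cdot_\cQ(-)$ to Proposition \ref{prop:PN}. By \ref{I1} this commutes with push-forward and with Chern classes, and $\psi_k$ and $\ev_k^*H$ pull back to $\psi_k$ and $\ev_k^*[Y]$. The classes $[\cQ_\alpha]$ and $[\cQ_{\alpha+e_k}]$ become the relative virtual classes by definition. The last term is given by \eqref{eq:combclass} and Lemma \ref{lem:pullback}.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:comparison}
The plan of locating the components of a divisor by counting dimensions, and then computing multiplicities locally, is that of Caporaso--Harris \cite{CH} and Vakil \cite{Va}. The section $\sigma$ and the reduction to $(\PP^N,H)$ are due to Gathmann \cite{Ga}, and were adapted to quasimaps in \cite{BN}. Local equations of the form $t_1^{m_1}=\cdots=t_r^{m_r}$ occur in \cite{Va}, and are built into the theories of expanded and logarithmic maps \cite{Li,BNR}; for logarithmic quasimaps, and their agreement with the theory considered here, see \cite{Sh}. Twisting a line bundle by components of the singular fibres, as in the definition of $\cL$, is a standard device from the theory of limit linear series.

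The simplification lies in Lemmas \ref{lem:components} and \ref{lem:multiplicities}, which work inside the vector bundle containing $\cQ$ and treat all $N$, $\alpha$ and $k$ at once. There is no auxiliary compactification to construct and compare with $\cQ_\alpha$. Nor do we need a description of all the points of $\cQ_\alpha$, or a separate proof that combs can be smoothed: the embedding $T\to E$ gives the smoothing and the multiplicity together.

\section{Mirror formulae}\label{sec:mirror}
This section is not needed for Theorem \ref{thmA}. It follows the method of \cite{GaMF} and \cite[\S\S4--5]{BN}, arranged so that a single dimension estimate gives both formulae.

\subsection{Setup}\label{sec:setup}
Assume that $\dim X\geq2$, so that $Y$ is connected, and that $-(K_X+Y)$ is nef. This is the form in which the semipositivity hypotheses of \cite[\S4.3]{BN} are used there. We abbreviate $(K_X+Y)\cdot\beta$ to $K_Y\cdot\beta$. For $\beta\neq0$ define elements of $\Achow_*(X)[z^{-1}]$ by
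\[
\sS^X_\beta=(\ev_1)_*\left(\frac{\virt{\Q{2}{X}{\beta}}}{z-\psi_1}\right),\qquad
\tilde\sS^Y_\beta=(\ev_1)_*\left(\frac{\virt{\Q{2}{Y}{\beta}}}{z-\psi_1}\right).
\]
Put $\sS^X_0=[X]$ and $\tilde\sS^Y_0=[Y]$, and let
\[
P(q)=1+\sum_{\beta\neq0,\ K_Y\cdot\beta=0}q^\beta\,(Y\cdot\beta)!\,\big\langle[\pt]\psi_1^{Y\cdot\beta-1},1\big\rangle^X_{0,2,\beta}.
\]

\subsection{Relative $I$-function and quantum Lefschetz formula}
Let
\[
V_{\beta,m}=\virt{\Q{(m,0)}{X|Y}{\beta}},\qquad
\sS_{\beta,m}=(\ev_1)_*\left(\frac{V_{\beta,m}}{z-\psi_1}\right)\in\Achow_*(X)[z^{-1}].
\]

\begin{thm}\label{thm:mirror}
Under the assumptions of \S\ref{sec:setup}:
\begin{align}
\sS_{\beta,Y\cdot\beta}&=\prod_{j=0}^{Y\cdot\beta-1}(Y+jz)\cdot\sS^X_\beta\qquad(\beta\neq0),\label{eq:relativeI}\\
P(q)\sum_\beta q^\beta\tilde\sS^Y_\beta&=\sum_\beta q^\beta\prod_{j=0}^{Y\cdot\beta}(Y+jz)\cdot\sS^X_\beta.\label{eq:lefschetz}
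\end{align}
\end{thm}

\begin{proof}
Let $\beta\neq0$ and $d=Y\cdot\beta$. The class $V_{\beta,m}$ has dimension $\dim Y-K_Y\cdot\beta+(d-m)$, and for $m\geq1$ the map $\ev_1$ takes values in $Y$. So in $\Achow_*(Y)$ we have
\begin{equation}\label{eq:vanishing}
(\ev_1)_*V_{\beta,m}=0\quad(1\leq m<d),\qquad(\ev_1)_*V_{\beta,d}=n_\beta[Y],
\end{equation}
for a number $n_\beta$ which is zero unless $K_Y\cdot\beta=0$. Since $Y+mz=(Y+m\psi_1)+m(z-\psi_1)$, Theorem \ref{thm:general} gives
\[
(Y+mz)\sS_{\beta,m}=\sS_{\beta,m+1}+m(\ev_1)_*V_{\beta,m}+(\ev_1)_*\left(\frac{\virt{\cD_{(m,0),1}(X|Y,\beta)}}{z-\psi_1}\right).
\]
By stability each tooth carries a marking, so a comb has at most one tooth. The comb with no teeth occurs only for $m=d$, and contributes $\tilde\sS^Y_\beta$. A comb with one tooth has $\beta_0,\beta_1\neq0$, and $Y\cdot\beta_1-m_1=d-m$ by \eqref{eq:balance}. Push its class forward to the space of handles and apply \eqref{eq:vanishing} to the tooth. It contributes nothing if $m<d$, and $(Y\cdot\beta_1)n_{\beta_1}\tilde\sS^Y_{\beta_0}$ if $m=d$.

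For $m<d$ we are left with $(Y+mz)\sS_{\beta,m}=\sS_{\beta,m+1}$. As $\sS_{\beta,0}=\sS^X_\beta$, this proves \eqref{eq:relativeI}. For $m=d$ we have $\sS_{\beta,d+1}=0$, and so
\[
\prod_{j=0}^{d}(Y+jz)\cdot\sS^X_\beta=\tilde\sS^Y_\beta+\sum_{\beta_0+\beta_1=\beta,\ \beta_1\neq0}(Y\cdot\beta_1)\,n_{\beta_1}\,\tilde\sS^Y_{\beta_0},
\]
where the term with $\beta_0=0$ is $d(\ev_1)_*V_{\beta,d}$.

It remains to find $n_\beta$ when $K_Y\cdot\beta=0$. In this case $\Q{2}{X}{\beta}$ has virtual dimension $\dim X+d-1$, so
\[
\sS^X_\beta=\big\langle[\pt]\psi_1^{d-1},1\big\rangle^X_{0,2,\beta}\,[X]\,z^{-d}+O(z^{-d-1}).
\]
Comparing coefficients of $z^{-1}$ in \eqref{eq:relativeI} gives $n_\beta=(d-1)!\,\langle[\pt]\psi_1^{d-1},1\rangle^X_{0,2,\beta}$. Summing over $\beta$ proves \eqref{eq:lefschetz}.
\end{proof}

\begin{remark}
Formula \eqref{eq:lefschetz} is \cite[Theorem C]{BN}. Since $X$ is Fano, its quasimap and Gromov--Witten invariants agree \cite{CFK17}, so $\sS^X_\beta$ is a coefficient of the small $J$-function of $X$, up to normalisation. With this substitution \eqref{eq:relativeI} becomes the comparison in \cite[\S5.2]{BN} with the relative $I$-function of Fan--Tseng--You \cite{FTY}.
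\end{remark}

\appendix
\section{Intersection-theoretic lemmas}\label{appendix}
Let $S$ be a smooth Deligne--Mumford stack, and let $U$ and $V$ be Deligne--Mumford stacks over $S$, all of finite type. For $a\in\Achow_*(U)$ and $b\in\Achow_*(V)$, the \emph{refined product} is
\[
a\cdot_Sb=\Delta_S^!(a\times b)\in\Achow_*(U\times_SV).
\]
When $a$ is a virtual class, $a\cdot_S(-)$ is the diagonal pull-back of \cite{BN}. The product obeys the following rules, in which $S'$ is also smooth.
\begin{enumerate}
\renewcommand{\theenumi}{(I\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{I1} It is symmetric, and in each variable it commutes with proper push-forward and with Chern classes.
\item\label{I2} If $a$ lives over $S$, $c$ over $S'$ and $b$ over both, then $(a\cdot_Sb)\cdot_{S'}c=a\cdot_S(b\cdot_{S'}c)$.
\item\label{I3} If $U\to S$ is flat, then $[U]\cdot_Sb$ is the flat pull-back of $b$. In particular $[U]\cdot_S[V]=[U\times_SV]$ and $[S]\cdot_Sb=b$.
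\item\label{I4} If $V\to S$ factors through $S'$, then $a\cdot_Sb=(a\cdot_S[S'])\cdot_{S'}b$.
\end{enumerate}
The first three are standard properties of refined Gysin maps; see \cite[Chapter 6 and \S8.1]{Fu}, and \cite[\S3]{Vi} for stacks. Rule \ref{I2} is the commutativity of $\Delta_S^!$ and $\Delta_{S'}^!$, applied to $a\times b\times c$. For \ref{I4}, write $b=[S']\cdot_{S'}b$ and apply \ref{I2}.

\end{document}
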